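\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}

\title[The error term for unit-distance-free subsets]{Some $n$ points in the plane contain only $\big(m_1+e^{-(\log n)^{1/2-o(1)}}\big)\,n$ points with no unit distance}
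\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\begin{abstract}
Let $f(n)$ be the least independence number of a unit-distance graph on $n$ points of the plane, and let $m_1$ be the optimal density of a measurable planar set avoiding distance $1$. Li and Su proved that $f(n)/n\to m_1$, by an argument that gives no rate. We prove that $f(n)-m_1n$ lies between $cn^{1/3}$ and $n\exp(-(\log n)^{1/2-o(1)})$. In particular, quasi-polynomially many points suffice to bring the independence ratio within $\eps$ of $m_1$. The upper bound combines a quasi-polynomial removal lemma for unit distances with estimates for exponential sums over unit vectors in one fixed quartic field. It does not use the Haar rigidity theorem on which the earlier proof rests.
\end{abstract}

\maketitle

\section{Introduction}

Call a planar set \emph{independent} if no two of its points are at distance $1$, and write $\alpha(P)$ for the size of a largest independent subset of a finite set $P$. A problem of Erd\H{o}s~\cite{Er87} asks for the behaviour of
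\[
 f(n)=\min\{\alpha(P):P\subset\R^2,\ |P|=n\}.
\]
Let $m_1$ be the supremum of the upper densities of measurable independent sets. It is known that $0.2293<m_1\le0.2470$, by Croft~\cite{Croft} and by Ambrus, Csisz\'arik, Matolcsi, Varga and Zs\'amboki~\cite{ACMVZ}. Averaging gives $f(n)\ge m_1n$ (Larman and Rogers~\cite{LR}).

In the other direction, $\lim f(n)/n$ was shown to be at most $1/4$ by Matolcsi, Ruzsa, Varga and Zs\'amboki~\cite{MRVZ}, less than $1/4$ by D\'ucz and Varga~\cite{DV}, and equal to $m_1$ by Li and Su~\cite{LS}. Davies~\cite{Davies} proved the corresponding equality in dimensions at least four, using lattices. The proof in~\cite{LS} passes through weak-$*$ limits and the Haar rigidity theorem of OpenAI~\cite{OAI}, and yields no estimate for $f(n)-m_1n$ beyond $0\le f(n)-m_1n=o(n)$. We improve both sides.

\begin{theorem}\label{thm:main}
There is $c>0$ such that, for all large $n$,
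\[
 c\,n^{1/3}\ \le\ f(n)-m_1n\ \le\ n\exp\Big(-\frac{\sqrt{\log n}}{(\log\log n)^{13}}\Big).
\]
\end{theorem}

The upper bound comes from the following construction.

\begin{theorem}\label{thm:eps}
There are a quartic field $E\subset\C$ and a constant $C$ such that, for every small $\eps>0$, some finite nonempty $P\subset E$ satisfies
\[
 \alpha(P)\le(m_1+\eps)|P|,\qquad \log|P|\le C\Big(\log\frac1\eps\Big)^2\Big(\log\log\frac1\eps\Big)^{25}.
\]
\end{theorem}

The lower bound is proved in Section~\ref{sec:lower}. Theorem~\ref{thm:eps} rests on three statements. A measurable set of density $m_1+\eps$ has unit-distance density at least $\exp(-C\log^2(1/\eps))$ (Section~\ref{sec:removal}). A suitable ideal of $E$ contains, near every direction, unit vectors over which most characters of high frequency have small average (Section~\ref{sec:field}). Finally, an independent subset of that ideal can be rounded to a measurable set (Section~\ref{sec:upper}). Small primes prevent the averages in the second statement from tending to $0$. The rounding is therefore arranged so that a small \emph{constant} bound on them costs no density.

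\subsection*{What remains open}
We do not determine the order of $f(n)-m_1n$. In particular we neither prove nor disprove a power saving $f(n)=m_1n+O(n^{1-c})$. By Proposition~\ref{prop:lower}, sets achieving it would have to span $\gtrsim n^{1+c/2}$ unit distances. The square root in Theorem~\ref{thm:main} comes only from the square in Proposition~\ref{prop:removal}. Unlike those of~\cite{LS}, our proofs have not been formalized.

\section{Densities}\label{sec:dens}

We write $e_\xi(x)=e^{i\xi\cdot x}$, and $X\lesssim Y$ for $X=O(Y)$. Let $\sigma$ be normalized arc length on $S^1$, and $\sigma_2=\sigma\otimes\sigma$ the Haar measure of the multiplicative group $\Sigma=S^1\times S^1\subset\C^2=\R^4$. Then
\begin{equation}\label{eq:decay}
 |\hat\sigma(\xi)|\lesssim(1+|\xi|)^{-1/2},\qquad|\hat\sigma_2(\xi)|\lesssim(1+|\xi|)^{-1/2}.
\end{equation}
For an integer $R\ge10$ let $\T_R=\R^2/R\Z^2$. On $\T_R$ and $\T_R\times\T_R$ we integrate against the Haar probability measure, and $d(A)$ is the measure of $A$. On $\R^2$ and on $\T_R$ put
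\[
 \Ec(F,G)=\iint F(x)G(x+u)\,d\sigma(u)\,dx .
\]
On $\R^4$ and $\T_R\times\T_R$ we use the same notation, with $\sigma_2$ in place of $\sigma$. Sets are measurable and are identified with their indicators.

A subset of $\T_R$ is independent if its lift to the plane is; it then has measure at most $m_1$. Conversely, there is an independent $A_R\subset\T_R$ with
\begin{equation}\label{eq:AR}
 d(A_R)\ge m_1-2/R .
\end{equation}
Indeed, by averaging, an independent set of upper density above $m_1-1/R$ has at least that density in some axis-parallel open square of side $R-1$. Repeat this piece periodically.

\section{The bound $f(n)\ge m_1n+cn^{1/3}$}\label{sec:lower}

Since $n$ points span $O(n^{4/3})$ unit distances~\cite{SST}, it suffices to prove the following.

\begin{proposition}\label{prop:lower}
If $P$ has $n$ points and spans $Dn$ unit distances, then $\alpha(P)\ge\big(m_1+c(1+D)^{-2}\big)n$, with $c>0$ absolute.
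\end{proposition}

\begin{proof}
Let $A=A_R$ with $R$ large, so that $d(A)\ge1/5$. Fix an integer $j\ge1$ and a vector $v$ of length $1/j$. Put $h_k=\one_A-\one_{A+kv}$ and $\omega=\|h_1\|_2^2$. Then $\|h_k\|_2^2=\|h_k\|_1\le k\omega$, and $k=j$ gives $\omega\ge2/(5j)$. For $|\xi|\le j/k$ we have $|\hat h_k(\xi)|\ge\frac k2|\hat h_1(\xi)|$, so
\[
 \sum_{|\xi|\le j/k}|\hat h_1(\xi)|^2\le4\omega/k\qquad(1\le k\le j).
\]
Summing dyadically with~\eqref{eq:decay} gives $|\Ec(h_1,h_1)|\lesssim j^{-1/2}\omega$. The set $A'=A\cup(A+v)$ has measure $d(A)+\omega/2$, and $\Ec(A',A')\le2\Ec(A,A+v)=-\Ec(h_1,h_1)$.

Rotate and translate $P$ at random, keep the points that land in $A'$, and delete one end of each remaining unit distance. Taking expectations,
\[
 \alpha(P)/n\ge d(A)+\omega/2-O(Dj^{-1/2}\omega).
\]
For a suitable $j\asymp(1+D)^2$ this is at least $d(A)+1/(10j)$. Let $R\to\infty$.
\end{proof}

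\section{Sets with few unit distances}\label{sec:removal}

Let $\Gamma\ge2$. A random pair $(X,Y)$ of points of the plane is a \emph{$\Gamma$-matching} if $|X-Y|=1$, the point $X$ lies in a fixed set of diameter at most $1/50$, the vector $Y-X$ is within $1/100$ of a fixed unit vector $\theta_0$, and both $X$ and $Y$ have densities bounded by $\Gamma$.

\subsection{A positive definite kernel}
For points and lines, Cohen, Pohoata and Zakharov~\cite{CPZ} proved the analogue of the next lemma with lower bound $\delta^{3/2+o(1)}$. We need circles and an explicit loss, and we argue differently.

\begin{lemma}\label{lem:inc}
If $(X,Y)$ and $(X',Y')$ are independent copies of a $\Gamma$-matching and $0<\delta<1/2$, then
\[
 \P\big(\big||X-Y'|-1\big|\le\delta\big)\gtrsim\Gamma^{-2}\delta^{3/2}/\log(1/\delta).
\]
\end{lemma}

\begin{proof}
Let $C_1$ be a large constant. Call two unit pairs $e=(x,y)$ and $e'=(x',y')$ \emph{close} if $|x-y'|$ or $|y-x'|$ is within $C_1\delta$ of $1$. By symmetry and a rescaling of $\delta$, it suffices to bound the probability of being close, for $\delta<1/(2C_1)$.

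\emph{The kernel.} Fix an even smooth probability density $\varphi$ supported in $[-1,1]$ with $\hat\varphi\ge0$, and let $\varphi_\delta=\delta^{-1}\varphi(\cdot/\delta)$. Put $x_t=(1-t)x+ty$ and $d\varpi(t)=(t(1-t))^{-3/4}dt$ on $[0,1]$, and define
\[
 \Phi_e(\xi)=\int e^{i(\xi\cdot x_t-t|\xi|)}d\varpi(t),\qquad
 k(e,e')=\frac1{2\pi}\operatorname{Re}\int_{\R^2}\Phi_e\overline{\Phi_{e'}}\,\hat\varphi(\delta|\xi|)\,d\xi .
\]
This kernel is positive definite. In polar coordinates, with $J_0$ the Bessel function,
\[
 k(e,e')=\iint\int_0^\infty J_0(\rho|x_t-x'_{t'}|)\cos(\rho(t-t'))\,\hat\varphi(\delta\rho)\,\rho\,d\rho\,d\varpi(t)\,d\varpi(t').
\]
The diagonal value does not depend on $e$. By Cauchy--Schwarz and~\eqref{eq:decay},
\begin{equation}\label{eq:diag}
 |k(e,e')|\le k(e,e)\lesssim\delta^{-3/2}\iint\frac{d\varpi(t)\,d\varpi(t')}{(\delta+|t-t'|)^{1/2}}\lesssim\delta^{-3/2}\log(1/\delta).
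\end{equation}
We use the classical identity $\int_0^\infty J_0(\rho r)\sin(\rho\tau)\,d\rho=\sgn(\tau)(\tau^2-r^2)_+^{-1/2}$, where $s_+^{-1/2}$ means $0$ for $s\le0$. Convolving with $\varphi_\delta$ and differentiating in $\tau$ gives
\begin{equation}\label{eq:kJ}
 k(e,e')=-\int\mathcal J(h)\varphi_\delta'(h)\,dh,\qquad
 \mathcal J(h)=\iint\sgn(t-t'+h)\,(-\Psi)_+^{-1/2}\,d\varpi(t)\,d\varpi(t'),
\end{equation}
where $\Psi=|x_t-x'_{t'}|^2-(t-t'+h)^2$. Fubini's theorem applies, since integrating first in $h$ leaves only a logarithmic singularity at $x_t=x'_{t'}$.

\emph{Its sign.} Put $U_0=|y-x'|^2-1$ and $V_0=|x-y'|^2-1$. We claim that if $|x-x'|\le1$ and $e,e'$ are not close, then
\begin{equation}\label{eq:neg}
 k(e,e')\le-c\,(|U_0|+|V_0|)\,\one[U_0V_0<0].
\end{equation}
Let $|h|\le\delta$. As both segments have length $1$, the function $\Psi$ is affine in each of $t$ and $t'$. Its values at $(0,0),(1,1),(1,0),(0,1)$ are
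\[
 A=|x-x'|^2-h^2,\quad B=|y-y'|^2-h^2,\quad U=|y-x'|^2-(1+h)^2,\quad V=|x-y'|^2-(1-h)^2 .
\]
Here $U$ and $V$ have the signs and orders of magnitude of $U_0$ and $V_0$, and $|U|,|V|\gtrsim C_1\delta$. By the triangle inequality $A,B\gtrsim U^2+V^2$. Moving first in $t$ and then in $t'$, we can join any point of $\{\Psi<0\}$ to a corner within that set. On this set $t-t'+h\ne0$. So the sign in~\eqref{eq:kJ} is $+$ on the component of $(1,0)$ and $-$ on the component of $(0,1)$, and there are no other components.

Put $a=\sqrt{AB}$ and substitute $t/(1-t)=\sqrt{A/B}\,e^{p+q}$ and $t'/(1-t')=\sqrt{A/B}\,e^{p-q}$. This gives
\[
 \mathcal J(h)=2\iint_{\R^2}\pm\big(-Ue^q-Ve^{-q}-2a\cosh p\big)_+^{-1/2}dp\,dq .
\]
If $U,V>0$, the integrand vanishes. If $U,V<0$, its absolute value is symmetric about the line $q=\frac12\log(V/U)$. The set where it is nonzero is connected on each side of this line, and the two sides carry opposite signs. In both cases $\mathcal J=0$.

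If $UV<0$, put $b=|UV|$. Substituting $r=-Ue^q-Ve^{-q}$ gives $\mathcal J=\sgn(V)\,j(a,b)$, where
\[
 j(a,b)=2\int_\R\int_0^\infty\frac{s^{-1/2}\,ds\,dp}{\sqrt{(s+2a\cosh p)^2+4b}}
 =2\int_{2a}^\infty\frac{\Theta(r)\,dr}{\sqrt{r^2+4b}}
\]
and $\Theta(r)=\int_\R(r-2a\cosh p)_+^{-1/2}dp\asymp r^{-1/2}\log(r/a)$. The first expression gives $|\partial_aj|\le j/a$. With $m=\sqrt{a^2+b}\lesssim1$, the second gives
\[
 j\asymp m^{-1/2}\log(2m/a)\gtrsim1,\qquad-\partial_bj\asymp j/m^2 .
\]
Also $\sgn(V)\,db/dh\ge|U|+|V|$ and $|da/dh|\le a\delta(1/A+1/B)$. Hence
\[
 \mathcal J'(h)\le\frac j{m^2}\Big(-c(|U|+|V|)+\delta\Big(A+B+\frac bA+\frac bB\Big)\Big).
\]
The coefficient of $\delta$ is $O(1)$. For $C_1$ large we get $\mathcal J'\le-c'(|U_0|+|V_0|)$, and integration by parts in~\eqref{eq:kJ} proves~\eqref{eq:neg}.

\emph{Averaging.} For independent copies $\E k(e,e')\ge0$. By~\eqref{eq:diag} and~\eqref{eq:neg}, it remains to show that $\E\big[(|U_0|+|V_0|)\one[U_0V_0<0]\big]\gtrsim\Gamma^{-2}$. Cut the plane into strips of width $r=1/(8\pi\Gamma)$ parallel to $\theta_0$, and let $z=X-X'$. The points $X,X'$ share a strip with probability at least $r$, while $\P(|z|\le2r)\le4\pi r^2\Gamma=r/2$. So with probability at least $r/2$ we have $|z|>2r$ and $|z\cdot\theta_0|\ge|z|/2$. Then $U_0=|z|^2+2z\cdot(Y-X)$ and $V_0=|z|^2-2z\cdot(Y'-X')$ have opposite signs, and $|U_0|+|V_0|\ge|z|$.
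\end{proof}

\subsection{Choosing a scale}

\begin{lemma}\label{lem:scale}
If $(X,Y)$ is a $\Gamma$-matching, the densities $F,G$ of $X,Y$ satisfy $\Ec(F,G)\ge\exp(-C\log^2\Gamma)$.
\end{lemma}

\begin{proof}
Let $F_k$ be the average of $F$ over the dyadic squares of side $2^{-k}$. Put $\eta=10^{-5}$ and let $m\ge6$ be an integer. The quantity $\int F_k\log F_k$ lies in $[-\log4,\log\Gamma]$. By Pinsker's inequality it increases by at least $\frac12\|F_{k+m}-F_k\|_1^2$ from $k$ to $k+m$. The same holds for $G$. Hence some $k\lesssim m\log\Gamma$ has
\[
 \|F_{k+m}-F_k\|_1\le\eta^2,\qquad\|G_{k+m}-G_k\|_1\le\eta^2 .
\]
Let $\delta=2^{-k-6}$. Call $X$ \emph{good} if its dyadic square $D$ of side $2^{-k}$ contains $B(X,\delta)$ and satisfies $\int_D|F_{k+m}-F_k|\le\eta\int_DF$. Define the same for $Y$, using $G$. Each fails to be good with probability at most $1/16+\eta^2+\eta$. Conditioning on both being good therefore gives a $2\Gamma$-matching. By Lemma~\ref{lem:inc},
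\begin{equation}\label{eq:pairs}
 \sum_{(D,D')}\P(X\in D)\,\P(Y\in D')\gtrsim\Gamma^{-2}\delta^{3/2}/(k+1),
\end{equation}
where the sum is over pairs of squares containing good values $x$ of $X$ and $y$ of $Y$ with $\big||x-y|-1\big|\le\delta/4$.

Fix such a pair. The unit vectors $u$ within $\delta/2$ of $y-x$ have measure $\gtrsim\delta$. We have $F_{k+m}\ge F_k/2$ on all but a fraction $2\eta$ of $D$, and likewise for $G$ on $D'$. So for each such $u$, these inequalities hold at $z$ and $z+u$ respectively for at least half of the points $z\in B(x,\delta/2)$. The pair thus contributes $\gtrsim\delta^{-1}\P(X\in D)\P(Y\in D')$ to $\Ec(F_{k+m},G_{k+m})$.

By~\eqref{eq:decay}, translating $\sigma*H$ by $v$ changes it by $O(|v|^{1/2}\|H\|_2)$ in $L^2$. Hence $\|\sigma*H-(\sigma*H)_j\|_2\lesssim2^{-j/2}\|H\|_2$, and so $|\Ec(F,G)-\Ec(F_j,G_j)|\lesssim2^{-j/2}\Gamma$. With~\eqref{eq:pairs} this gives
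\[
 \Ec(F,G)\ge2^{-k/2}\Big(\frac c{\Gamma^2(k+1)}-C\,\Gamma\,2^{-m/2}\Big).
\]
Take $m$ to be a large constant times $\log\Gamma$. Then the first term dominates, and $k\lesssim\log^2\Gamma$.
\end{proof}

\subsection{Removal, in one plane and in two}
Qualitative supersaturation for unit distances is due to Bukh~\cite{Bukh}; see also~\cite{Bourgain,CM}. For $0<\eps<1/2$ put $\lambda=\exp(C_2\log^2(1/\eps))$, with $C_2$ a large constant.

\begin{proposition}\label{prop:removal}
If $A\subset\T_R$ and $\Ec(A,A)\le1/\lambda$, then $A$ has an independent subset of measure at least $d(A)-\eps$. Hence every $A\subset\T_R$ satisfies $d(A)\le m_1+\eps+\lambda\Ec(A,A)$.
\end{proposition}

\begin{proof}
Let $(u_i)$ be dense in $S^1$. Starting from $A_0=A$, put $B_i=A_{i-1}\cap(A_{i-1}-u_i)$ and $A_i=A_{i-1}\setminus(B_i\cup(B_i+u_i))$. Let $A_\infty=\bigcap A_i$. Then $A_\infty\cap(A_\infty-u)$ is null for each $u=u_i$, and by continuity for all $u\in S^1$. So the density points of $A_\infty$ form an independent set, and we are done unless $\sum d(B_i)>\eps/2$.

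In that case, push area measure on $B_i$ forward by $x\mapsto(x,x+u_i)$ and sum over $i$. We obtain a measure on unit pairs, of mass above $\eps R^2/2$, whose two marginals are at most area measure on $A$. Split it according to the grid square of side $1/100$ containing $x$ and an arc of length about $1/200$ containing $u_i$. There are $O(R^2)$ pieces, each of mass at most $1$. So $\gtrsim\eps R^2$ different squares $D$ carry a piece of mass $\gtrsim\eps$. Normalized and lifted to the plane, such a piece is a $\Gamma$-matching with $\Gamma\asymp1/\eps$, $F\le\Gamma\one_{A\cap D}$ and $G\le\Gamma\one_A$. Summing Lemma~\ref{lem:scale} over these squares gives $\Ec(A,A)>1/\lambda$.
\end{proof}

Our field has two complex places, so we need a version for a product of two planes. The proof adapts the no-homomorphism lemma~\cite{AC} and the arguments of Zhang~\cite{Zhang} and T\'oth~\cite{Toth} for direct products of finite graphs.

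\begin{corollary}\label{cor:two}
If $R\ge1/\eps$ and $A\subset B\subset\T_R\times\T_R$, then
\[
 (1-m_1)\,d(A)+m_1d(B)\le m_1+O\big(\eps+\lambda\sqrt{\Ec(A,B)}\big).
\]
\end{corollary}

\begin{proof}
First let $A\subset B\subset\T_R$. The set $A'=A\cup(B\cap(A_R+v))$ has $\Ec(A',A')\le2\Ec(A,B)$. Apply Proposition~\ref{prop:removal} to it, average over $v$ and use~\eqref{eq:AR}:
\begin{equation}\label{eq:nested}
 (1-m_1)\,d(A)+m_1d(B)\le m_1+3\eps+2\lambda\Ec(A,B).
\end{equation}
Now let $A\subset\T_R\times\T_R$, and let $S_i$ denote convolution with $\sigma$ in the $i$th factor. For $\tau>0$ put
\[
 Z=\{S_1\one_A>\tau\},\quad A_1=A\setminus Z,\quad B_1=A\cup Z^c,\quad A_2=A\cap Z,\quad B_2=A\cup Z .
\]
Then
\[
 \langle\one_{A_1},S_1\one_{B_1}\rangle\le2\langle\one_{Z^c},S_1\one_A\rangle\le2\tau,\qquad
 \langle\one_{A_2},S_2\one_{B_2}\rangle\le2\langle\one_Z,S_2\one_A\rangle\le2\Ec(A,A)/\tau .
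\]
Apply~\eqref{eq:nested} to the fibres of $A_i\subset B_i$ in the $i$th direction, integrate, and add the two results. Since $d(B_1)+d(B_2)=1+d(A)$, optimizing $\tau$ gives $d(A)\le m_1+O(\eps+\lambda\sqrt{\Ec(A,A)})$. Finally repeat the first step, with this inequality in place of Proposition~\ref{prop:removal} and $A_R\times\T_R$ in place of $A_R$.
\end{proof}

\section{Unit vectors in a quartic field}\label{sec:field}

\subsection{Setting}
Put $C_0=2^{17}$ and $\kappa=1/(400C_0)$. Fix an integer $q_0$ that is large in terms of $\kappa$, and then an integer $M$ that is large in terms of $q_0$. Choose distinct primes $p_1,p_2\equiv-1\pmod{8\,q_0!}$ and let $E=\Q(\sqrt{-p_1},\sqrt{-p_2})$, with ring of integers $\Oc$. Every prime $p\le q_0$ splits completely in $E$, and no finite prime of $E^+=\Q(\sqrt{p_1p_2})$ ramifies in $E$. From now on, implied constants may depend on $E$ and $M$, except in Lemma~\ref{lem:kloo}.

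Embed $E$ in $\C^2$ by two non-conjugate embeddings, so that $\Nm z=|z_1|^2|z_2|^2$ and $\bar z/z\in\Sigma$ for $z\ne0$. By an \emph{ideal} we mean a nonzero fractional ideal $\mathfrak a$. Its nonzero vectors have length $\gtrsim(\Nm\mathfrak a)^{1/4}$. By Minkowski's second theorem it has a basis of vectors of length $\asymp(\Nm\mathfrak a)^{1/4}$. In particular,
\begin{equation}\label{eq:dual}
 \text{if $e_\xi$ is trivial on $\mathfrak a$ and $\xi\ne0$, then }|\xi|\gtrsim(\Nm\mathfrak a)^{-1/4}.
\end{equation}
We need the following standard bound of Kloosterman type, with a constant independent of $E$.

\begin{lemma}\label{lem:kloo}
Let $\psi$ be an additive character of $\Oc/q\Oc$ whose order is divisible by the prime power $p^e$. If $a$ is uniform in $(\Oc/q\Oc)^\times$, then $|\E\psi(\bar a/a)|\lesssim p^{-e/4}$.
\end{lemma}

\begin{proof}
Assume $e\ge1$. The average factors over the primes $\mathfrak p$ of $E^+$. For some $\mathfrak p$, of norm $s$, the local character has conductor $\mathfrak p^k$ with $s^k\ge p^e$. We bound this factor. Modulo $\mathfrak p^i$, the element $u=\bar a/a$ is uniform on a group $G_i$ of order $s^{i-1}(s\pm1)$.

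Let $k=1$. If $u+v=w\ne0$ with $u,v\in G_1$, then $uv\bar w=w$. So $w$ is a unit, and it determines $\{u,v\}$. Hence $u+v=u'+v'$ has at most $3|G_1|^2$ solutions. As $G_1$ acts freely on the nontrivial characters, the fourth moment gives $|G_1|\,|\sum_u\psi(u)|^4\le3s^2|G_1|^2$, which suffices.

Let $k\ge2$. Write $\psi(z)=\psi_0(\beta z+\overline{\beta z})$, with $\psi_0$ a primitive character of $\Oc_{E^+}/\mathfrak p^k$ and $\beta\notin\mathfrak p\Oc$. Replace $a$ by $a(1+t)$ and average over $t\in\mathfrak p^{\lceil k/2\rceil}\Oc$. Only those $u$ with $\beta u^2\equiv\bar\beta\pmod{\mathfrak p^{\lfloor k/2\rfloor}}$ survive. This congruence forces $\beta$ to be a unit, and has $O(1)$ solutions because $E$ has degree $4$. So the average is $O(s^{-\lfloor k/2\rfloor})$.
\end{proof}

A \emph{family} is a finite set $I$ of nonzero nonunits of $\Oc$ with pairwise coprime norms. Put
\[
 D_I=\prod_{\alpha\in I}\Nm\alpha,\qquad g_I(x)=\prod_{\alpha\in I}(\bar\alpha/\alpha)^{x_\alpha}\quad(x\in\{0,1\}^I),\qquad\Lambda_I=\prod_{\alpha\in I}\big(\Oc+(\bar\alpha/\alpha)\Oc\big).
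\]
We write $g_I$ for the random variable obtained by taking $x$ uniform. The index of $g_I(x)\Oc$ in $\Lambda_I$ divides $D_I$.

For each completely split prime in $(y,2y]$ that is the norm of an element of $\Oc$, choose one such element $\pi$, and let $\Pc(y)$ be the set of these. Multiplying by units we may assume $|\pi|\lesssim y^{1/4}$. By the prime ideal theorem for the principal class, $|\Pc(y)|\gtrsim y/\log y$ for large $y$. If $I\subset\Pc(y)$, then $g_I$ is injective and $\Nm\Lambda_I=1/D_I$.

\subsection{Equidistributed families}
For large $X$ put $L=\log\log X$. For $\vartheta\in\Sigma$ let $H_\vartheta\ge0$ be a fixed smooth bump function, dilated and translated so that it is supported within $X^{-1/2}$ of $\vartheta$, and normalized so that $\int H_\vartheta\,d\sigma_2=1$. The count of exceptional characters in the next proof is Linnik's large sieve argument; see~\cite[Ch.~7]{IK}.

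\begin{lemma}\label{lem:equi}
Let $X$ be large and let $\mathcal S$ be a set of at most $\log^2X$ primes. There is a family $I$, with $D_I$ divisible by no prime of $\mathcal S$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\log D_I\lesssim L^4\log X$, and $\log\Nm\alpha\lesssim\min(\log X,\log p)$ whenever $\alpha\in I$ and $p$ is a prime factor of $\Nm\alpha$;
\item if $J\subset I$ has $D_J\le X^L$, if $q\le X$ is coprime to $D_{I\setminus J}$, and if $\phi$ is a function on $\Oc/q\Oc$ with $|\phi|\le1$, then $g=g_{I\setminus J}$ satisfies
\[
 \E|\phi(g)|\le2\,\E|\phi(\bar a/a)|,\qquad\E\big[H_\vartheta(g)\phi(g)\big]=\E\phi(\bar a/a)+o(1).
\]
Here $a$ is uniform in $(\Oc/q\Oc)^\times$, and the error tends to $0$ as $X\to\infty$, uniformly in all the data.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the characters $\omega$ of the groups $(\Oc/q\Oc)^\times\times\Sigma$ with $q\le X$ and with frequency at most $X$ on $\Sigma$, each taken with its least modulus $q$. There are $X^{O(1)}$ of them. Evaluate $\omega$ at $\alpha\ne0$ through $(\alpha\bmod q,\alpha_1/|\alpha_1|,\alpha_2/|\alpha_2|)$, with $\omega(\alpha)=0$ if $\alpha$ is not coprime to $q$. The frequencies of $H_\vartheta$ beyond $X/2$ contribute $o(1)$ uniformly. So by Fourier expansion (ii) follows from
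\begin{equation}\label{eq:sumchar}
 \sum_{\omega\ne1}\ \prod_{\alpha\in I\setminus J}\frac{|1+\omega(\alpha)|}2=o(1).
\end{equation}
We sample $I$ from sets $\Pc_0,\dots,\Pc_{i_0}$, where $2^{i_0}\asymp L^{-2}\log X$. Write $\beta_i(\omega)$ for the mean of $\omega$ on $\Pc_i$.

\emph{Level $0$.} Let $Y=X^C$ with $C$ large. Let $\Pc_0$ consist of the $\alpha\in\Oc$ with $|\alpha_1|,|\alpha_2|\in[Y,2Y]$ whose norm has no prime factor $p\le X$. The condition at $p$ keeps a proportion at least $(1-1/p)^4$ of $\Oc/p\Oc$. The fundamental lemma of the sieve~\cite[Ch.~6]{IK} says that in bounded dimension, with level of distribution $X^s$, sifting by the primes up to $X$ gives the expected count up to a factor $1+O(e^{-s})$. Apply it in a cube of side $Y/X^2$ and an invertible class modulo $q\le X$, where counting lattice points gives any fixed $s$ once $C$ is large. The count is within $1\%$ of a number that depends on neither the cube nor the class. Hence $|\beta_0(\omega)|\le1/2$ for all $\omega\ne1$. Also $|\Pc_0|\gtrsim Y^4/\log^4X$, so any given prime divides the norm of a proportion $O(X^{-1}\log^4X)$ of $\Pc_0$.

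\emph{Levels $i\ge1$.} Let $y_i=X^{2^{-i}}$, and let $\Pc_i$ be $\Pc(y_i)$ without the elements whose norm is in $\mathcal S$. For $\omega\ne\omega'$, the sum of $\omega\overline{\omega'}$ over $0<|\alpha|\le Z$ is $O(X^{O(1)}Z^3)$, by comparison with an integral in each residue class. So for $Z\ge X^C$ duality gives
\[
 \sum_\omega\Big|\sum_{0<|\alpha|\le Z}c_\alpha\omega(\alpha)\Big|^2\lesssim Z^4\sum_\alpha|c_\alpha|^2 .
\]
Let $c$ be the law of a product of $r$ independent elements of $\Pc_i$, where $r$ is a large constant times $2^i$. We may take $Z^4=(Cy_i)^r$, and $c_\alpha\le r!/|\Pc_i|^r$. Thus $\sum_\omega|\beta_i(\omega)|^{2r}\le(C'\log X)^r$. Consequently at most $\exp(O(2^iL))$ characters have $|\beta_i(\omega)|>1/2$.

\emph{Sampling.} Let $I$ consist of $n_i=\lceil2^iL^3\rceil$ independent elements of $\Pc_i$ for each $0\le i\le i_0$. With probability $1-o(1)$ their norms are coprime to each other and to $\mathcal S$, and (i) holds. For $\omega\ne1$ let $i(\omega)$ be the largest $i$ with $|\beta_i(\omega)|\le1/2$. At most $\exp(O(2^iL^2))$ characters have $i(\omega)=i$; for $i=i_0$ this is the trivial bound $X^{O(1)}$. For such a character, an element of level $i$ has $\operatorname{Re}\omega\le3/4$ with probability at least $1/7$. By Chernoff's inequality and a union bound, with probability $1-o(1)$ every $\omega\ne1$ has at least $n_i/10$ such elements at level $i=i(\omega)$. Any admissible $J$ contains at most $2^iL$ elements of level $i$. So the left side of~\eqref{eq:sumchar} is at most $\sum_i\exp(O(2^iL^2)-c2^iL^3)=o(1)$.
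\end{proof}

\subsection{Characters with a large average}
Let $N$ be a large integer, and put
\[
 K=2^N,\qquad\ell=\lceil\log N\rceil,\qquad Q=\exp(N\ell^{20}).
\]
For each $b\in\{1,\dots,M\}$ choose four families as follows.
\[
\begin{array}{c|l|l}
 \text{family}&\text{choice}&\log D_I\\\hline
 I_{b,1}&N\ell^{18}\text{ elements of }\Pc(N^2)&\lesssim N\ell^{19}\\
 I_{b,2}&\text{Lemma~\ref{lem:equi} with }X=(2N^2)^{N\ell^{12}}&\lesssim N\ell^{17}\\
 I_{b,3}&N\ell^{24}\text{ elements of }\Pc(N^2)&\asymp N\ell^{25}\\
 I_{b,4}&\text{Lemma~\ref{lem:equi} with }X=Q^4&\lesssim N\ell^{24}
\end{array}
\]
Choosing them one after another, we make all the norms coprime to each other and to $q_0!$. Let $I_b=\bigcup_iI_{b,i}$. For $i\le3$, some disc of radius $1/K$ about a point $\zeta_{b,i}\in\Sigma$ contains $g_{I_{b,i}}$ with probability at least $K^{-3}$. Let $u_{b,i}$ be $g_{I_{b,i}}$ conditioned on this event. All these variables are taken independent, and we write $u_i$ when $b$ is fixed.

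The next proof uses equidistribution modulo denominators to spread out a sum of unit vectors. This is in the spirit of Host's argument~\cite{Host} and its effective form~\cite{BLMV}.

\begin{lemma}\label{lem:major}
Fix $b$, let $I$ be $I_{b,3}$ or $\bigcup_{b'}I_{b',3}$, and let $\chi$ be a character of the additive group $E$. Suppose that
\[
 \E_{u_1,g_I}\big|\E_{u_2}\chi(u_1u_2g_I)\big|\ge K^{-10}.
\]
Then $\chi=e_\xi$ on $q\Lambda_I$, for some $\xi\in\R^4$ and some positive integer $q$ with $q,|\xi|\le\exp(O(N\ell^{19}))$.
\end{lemma}

\begin{proof}
Let $\eta=K^{-11}$. The set $\mathcal G$ of pairs $(u_1,x)$ with $|\E_{u_2}\chi(u_1u_2g_I(x))|\ge\eta$ has probability at least $\eta$. Split $I$ into $s\lesssim\ell^{12}$ blocks of size $N\ell^{12}$, and put $r=\lceil2\log_2|I|\rceil$ and $t=rs\lesssim\ell^{13}$. Take $x^0$ uniform. For each block form $r$ new points, each by resampling $x^0$ independently on that block. Call the new points $x^1,\dots,x^t$.

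For a given block, the event that $(u_1,x^0)\in\mathcal G$ but resampling stays in $\mathcal G$ with conditional probability below $\eta/2s$ has probability at most $\eta/2s$. So all the pairs $(u_1,x^i)$ lie in $\mathcal G$ with probability at least $(\eta/2)(\eta/2s)^t\ge\eta^{2t}$. Call $\pi\in I$ \emph{missed} if $x^i_\pi=x^0_\pi$ for all $i$. The probability that $h$ or more elements are missed is at most $|I|^h2^{-rh}\le|I|^{-h}$, which is below $\eta^{2t}/2$ for some $h\lesssim N\ell^{12}$. We can therefore fix $x^0,\dots,x^t$ so that at most $h$ elements are missed and a proportion at least $\eta^{2t}/2$ of the values of $u_1$ have all $(u_1,x^i)\in\mathcal G$. There are at least $\exp(cN\ell^{18})$ such values. Each of them satisfies
\begin{equation}\label{eq:large}
 |\E_z\chi(u_1z)|\ge\eta^t,\qquad z=\sum_{i=1}^tg_I(x^i)v_i,
\end{equation}
where $v_1,\dots,v_t$ are independent copies of $u_2$.

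We show that $z$ has small atoms. Let $\pi$ not be missed. Put $\pi^*=\pi$ if $x^0_\pi=0$, and $\pi^*=\bar\pi$ otherwise. The terms of $z$ of least valuation at $\pi^*$ are those with $x^i_\pi\ne x^0_\pi$. If $i$ is the last such index, then $z$ and $v_1,\dots,v_{i-1}$ determine $v_i$ modulo $\pi^*$. Let $\mathfrak q_i$ be the product of the $\pi^*$ assigned to $i$ in this way. They come from one block, so $\Nm\mathfrak q_i\le(2N^2)^{N\ell^{12}}$, and Lemma~\ref{lem:equi}(ii) applies with $q=\Nm\mathfrak q_i$ and $J=\emptyset$. There $\bar a/a$ is uniform on $(\Oc/\mathfrak q_i)^\times$, which has at least $\Nm\mathfrak q_i/2$ elements. So $v_i$ lies in any one class modulo $\mathfrak q_i$ with probability at most $4K^3/\Nm\mathfrak q_i$. Hence
\[
 \max_{z_0}\P(z=z_0)\le(4K^3)^t(2N^2)^h/D_I=\exp(O(N\ell^{13}))/D_I .
\]

The variable $z$ lies in $\Lambda'=\Lambda_I\Lambda_{I_{b,2}}$. The characters of $\Lambda'$ are the $e_\zeta$, with $\zeta$ in a torus of volume $O(D_ID_{I_{b,2}})$. By Parseval, $\int|\E e_\zeta(z)|^2d\zeta\le\exp(O(N\ell^{17}))$ over this torus. Since $|z|\le2t$, each character $\chi(u_1\,\cdot)$ in~\eqref{eq:large} is the centre of a ball of radius $\eta^t/4t$ on which $|\E e_\zeta(z)|\ge\eta^t/2$. Each ball contributes at least $\exp(-O(N\ell^{13}))$ to the integral, so two of the balls meet. Thus there is $w=u_1-u_1'\ne0$ such that $\chi(w\,\cdot)=e_\zeta$ on $\Lambda'$, with $|\zeta|\le1$.

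The norm $q$ of the algebraic integer $w\prod_{\pi\in I_{b,1}}\pi$ lies in $w\Oc$ and satisfies $1\le q\le16D_{I_{b,1}}$. Since $q\ge1$ and $|w_1|,|w_2|\le2$, we have $|w_1|,|w_2|\ge\frac12D_{I_{b,1}}^{-1/2}$. So $\chi=e_\xi$ on $w\Lambda'\supset q\Lambda_I$, with $|\xi|\le2D_{I_{b,1}}^{1/2}$.
\end{proof}

\subsection{A random sublattice}
A character whose conductor is a single prime of one of our families is trivial on half of our unit vectors, so its average need not be small. Passing to a random sublattice makes this behaviour rare.

For each conjugate pair $\{\mathfrak P,\bar{\mathfrak P}\}$ of primes of $E$ above a prime $p\le q_0$, fix a generator $\beta_{\mathfrak P}$ of a positive power of $\mathfrak P$. Let $j_{\mathfrak P}\in[-N,N]$ be independent integers, with $\P(j_{\mathfrak P}=j)$ proportional to $e^{-|j|/M}$. Put $\gamma_0=\prod(\bar\beta_{\mathfrak P}/\beta_{\mathfrak P})^{j_{\mathfrak P}}$, and let $\Lambda_0$ be the ideal generated by all its values. Each $\gamma_0\Oc$ has index $e^{O(N)}$ in $\Lambda_0$. Choose $b$ uniformly at random, and put
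\[
 \Lambda=\Lambda_0\prod_{b'=1}^M\Lambda_{I_{b'}},\qquad\gamma=\gamma_0\prod_{b'\ne b}g_{I_{b'}},\qquad W=\gamma\Lambda_{I_b}\subset\Lambda .
\]
The ideal $\Lambda$ is not random, and
\begin{equation}\label{eq:size}
 \log[\Lambda:\Oc]\lesssim N\ell^{25},\qquad\Nm W\le Q^{-100}.
\end{equation}

Given $b$, $\gamma$ and $\theta\in\Sigma$, choose $\vartheta$ uniformly in the disc of radius $1/K$ about $\theta/(\gamma\zeta_{b,1}\zeta_{b,2}\zeta_{b,3})$ in $\Sigma$. Then choose $u_4$ according to the law of $g_{I_{b,4}}$ reweighted by $H_\vartheta$, where $X=Q^4$. The normalizing factor is $1+o(1)$ by Lemma~\ref{lem:equi}(ii). After averaging over $\vartheta$, the law of $u_4$ is at most $K^3$ times that of $g_{I_{b,4}}$.

Let $\nu_\theta$ be the law of $\gamma u_1u_2u_3u_4$ given $b$ and $\gamma$. It is supported on points of $W\cap\Sigma$ within $5/K$ of $\theta$. If $\theta$ is uniform then so is $\vartheta$, and $|u_4-\vartheta|\le Q^{-2}$. Hence $\nu=\int\nu_\theta\,d\sigma_2(\theta)$ satisfies
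\begin{equation}\label{eq:nu}
 |\hat\nu(\xi)-\hat\sigma_2(\xi)|\le|\xi|\,Q^{-2}.
\end{equation}
Call a character $\chi$ of $W$ or of $\Lambda$ \emph{rough} if it agrees on $W$ with no $e_\xi$ having $|\xi|\le Q$. Call it \emph{resonant} if it is rough and $|\int\chi\,d\nu_\theta|>\kappa$ for some $\theta$.

\begin{proposition}\label{prop:window}
There is $c>0$ such that every character $\chi$ of $\Lambda$ satisfies
\[
 \P(\chi\text{ is resonant})\le\kappa\,\P(\chi\text{ is rough})+O(K^{-c}).
\]
\end{proposition}

\begin{proof}
Extend $\chi$ to $E$. We may assume that the left side exceeds $1/K$.

\emph{Global structure.} For each $b$ and $\gamma$,
\[
 \sup_\theta\Big|\int\chi\,d\nu_\theta\Big|\le K^6\,\E_{u_1,g_{I_{b,3}},g_{I_{b,4}}}\big|\E_{u_2}\chi(\gamma u_1u_2g_{I_{b,3}}g_{I_{b,4}})\big| .
\]
For some $b$, the mean of the left side over $\gamma$ is at least $\kappa/K$. Let $I=\bigcup_{b'}I_{b',3}$ and write $\gamma g_{I_{b,3}}g_{I_{b,4}}=\gamma'g_I$, with $\gamma'$ independent of $g_I$. Lemma~\ref{lem:major} applies to $\chi(\gamma'\,\cdot)$ for some value of $\gamma'$. So $\chi=e_\xi\psi$, where $|\xi|\le Q$ and $\psi$ is trivial on $q\gamma'\Lambda_I$.

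Let $\mathfrak f$ be the largest ideal in $\Lambda$ on which $\psi$ is trivial. For an ideal $\mathfrak a\subset\Lambda$ let $\ord(\mathfrak a)$ be the order of $\psi$ on $\mathfrak a$. This is the least positive integer $k$ with $k\mathfrak a\subset\mathfrak f$, so its $p$-part depends only on the valuations of $\mathfrak a$ above $p$. Since $\ord(\Lambda)$ divides $q[\Lambda:\gamma'\Lambda_I]$, the table gives
\begin{equation}\label{eq:ord}
 \ord(\Lambda)\ \text{ divides }\ q'\prod_{b'}D_{I_{b',4}}\quad\text{for some }q'\le Q .
\end{equation}
In particular $\log\ord(\Lambda)\lesssim N\ell^{24}$. Suppose that $\chi=e_{\xi'}$, with $|\xi'|\le Q$, on an ideal $\mathfrak a\subset\Lambda$ with $-\log\Nm\mathfrak a\gtrsim N\ell^{25}$. Applying~\eqref{eq:dual} to $\ord(\Lambda)\mathfrak a$ shows that $\xi'=\xi$, so $\psi$ is trivial on $\mathfrak a$. We refer to this as \emph{uniqueness}. It implies that $\chi$ is rough exactly when $\ord(W)>1$.

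\emph{Cancellation.} Now let $b$ and $\gamma$ be arbitrary. We claim:
\begin{equation}\label{eq:claim}
 \text{if $p^e\mid\ord(\gamma\Oc)$, $p^e>q_0$ and $p\nmid D_{I_b}$, then $\chi$ is not resonant.}
\end{equation}
Write $I=I_{b,4}$ and $X=Q^4$. Call a value $g$ of $g_I$ \emph{tame} if $\ord(\gamma g\Oc)\le Q$. If $|\E\chi(\gamma u_1u_2u_3g)|\ge1/K$, then $g$ is tame, by Lemma~\ref{lem:major} for $I_{b,3}$ and uniqueness. So the values that are not tame contribute at most $1/K$ to $\int\chi\,d\nu_\theta$.

Fix $\vartheta$ and $v=\gamma u_1u_2u_3$. On the support of $H_\vartheta$ the factor $e_\xi(vg)$ is constant up to $O(1/Q)$. It therefore suffices to prove
\begin{equation}\label{eq:tame}
 \big|\E\big[H_\vartheta(g_I)\,\psi(vg_I)\,\one[g_I\text{ is tame}]\big]\big|\le\kappa/2 .
\end{equation}
Let $J$ be the set of $\alpha\in I$ whose norm is not coprime to $\ord(\gamma\Lambda_I)$. Whether $g=g_I(x)$ is tame depends only on $x_J$. For each $\alpha\in J$, some value $x^*_\alpha$ of $x_\alpha$ forces a prime factor of $\Nm\alpha$ to divide $\ord(\gamma g\Oc)$.

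Suppose first that $D_J\le X^L$, and condition on a tame $x_J$. The character $z\mapsto\psi(vg_Jz)$ of $\Lambda_{I\setminus J}$ has order $k=\ord(vg_J\Oc)$, which is coprime to $D_{I\setminus J}$. So it is given by a character of $\Oc/k\Oc$. At the primes dividing $\prod_{b'}D_{I_{b',4}}$ the number $k$ agrees with $\ord(\gamma g_J\Oc)\le Q$, and by~\eqref{eq:ord} the rest of $k$ divides $q'$. Thus $k\le Q^2$. Moreover $p^e\mid k$. By Lemmas~\ref{lem:equi}(ii) and~\ref{lem:kloo}, the conditional expectation in~\eqref{eq:tame} has modulus at most $Cq_0^{-1/4}+o(1)$, with $C$ absolute. This is below $\kappa/2$ by the choice of $q_0$.

Suppose instead that $D_J>X^L$. Choose $J'\subset J$ with $X^{L/2}\le D_{J'}\le X^L$. By Lemma~\ref{lem:equi}(i), the sum $\sum_{\alpha\in J'}\one[x_\alpha=x^*_\alpha]\log\Nm\alpha$ has mean at least $\frac14L\log X$ and variance $O(L\log^2X)$, and it is $O(\log X)$ when $g_I$ is tame. So tameness confines $x_{J'}$ to a set of probability $O(1/L)$. Given $x_{J'}$, the mean of $H_\vartheta(g_I)$ is $1+o(1)$. This proves~\eqref{eq:tame}, and hence~\eqref{eq:claim}.

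\emph{Counting.} If $\chi$ is resonant, some prime $p$ divides $\ord(W)$. There are two cases.

The first case is $p\mid D_{I_b}$. Let $\mathcal B$ be the set of $b'$ for which $D_{I_{b'}}$ is not coprime to $\ord(\Lambda)$; then $b\in\mathcal B$. For each $b'\in\mathcal B\setminus\{b\}$, with probability at least $1/2$ the factor $g_{I_{b'}}$ of $\gamma$ forces a prime factor of $D_{I_{b'}}$ to divide $\ord(\gamma\Oc)$. Given $b$, these events are independent. By~\eqref{eq:claim}, each makes $\chi$ rough and not resonant. So the first case has probability at most $|\mathcal B|2^{1-|\mathcal B|}/M\le1/M$. It requires $\mathcal B\ne\emptyset$. Then $\chi$ is always rough if $b\in\mathcal B$, and rough with probability at least $1/2$ if $b\notin\mathcal B$. Hence the first case has probability at most $(2/M)\P(\chi\text{ is rough})$.

The second case is $p\nmid D_{I_b}$. Then $\ord(W)$ and $\ord(\gamma\Oc)$ have the same $p$-part, which is at most $q_0$ by~\eqref{eq:claim}. So $p\le q_0$, and the valuation of $\gamma_0^{-1}\mathfrak f$ at some prime $\mathfrak P$ above $p$ lies in $[1,q_0]$. There are at most $4q_0$ choices of $\mathfrak P$, and for each at most $q_0$ values $j$ of its exponent in $\gamma_0$. If $|j|\le N-M$, the next $M$ values in the direction that increases the valuation all make $\chi$ rough, and each is at least $1/e$ times as likely as $j$. The values with $|j|>N-M$ have probability $O(e^{-N/M})$. So the second case has probability at most $(4eq_0^2/M)\P(\chi\text{ is rough})+O(e^{-N/M})$.

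The proposition follows, since $(2+4eq_0^2)/M\le\kappa$ by the choice of $M$.
\end{proof}

\section{The upper bound on $f(n)$}\label{sec:upper}

\subsection{Setting}
Let $\eps$ be small, $R=\lceil1/\eps\rceil$ and $N=\lceil C_3\log^2(1/\eps)\rceil$, with $C_3$ a large constant. Put $P=\Lambda\cap[0,R)^4$. The first coordinate embeds $P$ in $\C$. By~\eqref{eq:size}, $\log|P|\lesssim N\ell^{25}$, as required in Theorem~\ref{thm:eps}. Let $S\subset P$ have independent image in $\C$. Then no two points of $S$ differ by an element of $\Sigma$. We shall show that $|S|/|P|\le m_1+O(\eps)$.

Choose $W$ and the measures $\nu_\theta$ at random as above, and then a uniformly random coset $Z$ of $W$ in $\Lambda$. Give each point of $Z$ mass equal to the covolume of $W$, and put $\hat h(\xi)=\int_Zh\,e_{-\xi}$. Let $\mathcal V$ be the Voronoi cell of the lattice $\{\xi:e_\xi|_W=1\}$. Parseval's identity reads $\|h\|_2^2=(2\pi)^{-4}\int_{\mathcal V}|\hat h|^2$. For $\xi\in\mathcal V$, the character $e_\xi$ is rough exactly when $|\xi|>Q$.

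The lattice $W$ has a basis $(z_i)$ of vectors of length $\asymp\varrho$, where $\varrho\le Q^{-25}$. For $\rho\ge Q^{-2}$ let $\phi_\rho$ be the uniform probability measure on $W\cap B(0,\rho)$. Then
\begin{equation}\label{eq:phi}
 |1-\hat\phi_\rho(\xi)|\le\rho|\xi|,\qquad|\hat\phi_\rho(\xi)|\lesssim(\rho|\xi|)^{-1}\qquad(\xi\in\mathcal V).
\end{equation}
For the second bound, translating $\phi_\rho$ by $z_i$ gives $|\hat\phi_\rho(\xi)|\,|1-e_\xi(z_i)|\lesssim\varrho/\rho$, while $\max_i|1-e_\xi(z_i)|\gtrsim\varrho|\xi|$ on $\mathcal V$.

Cut $[0,R)^4$ into cubes $\Delta$ of side $1/K$. Each $Z\cap\Delta$ has mass $(1+O(1/Q))K^{-4}$. Let $h_\Delta$ be the indicator of $S\cap Z\cap\Delta$, and put
\[
 p_\Delta=\frac{|S\cap Z\cap\Delta|}{|Z\cap\Delta|},\qquad
 w_\Delta=\frac{K^4}{(2\pi)^4}\int_{\xi\in\mathcal V,\ |\xi|>Q}\big(\kappa+\one[e_\xi\text{ is resonant}]\big)|\hat h_\Delta(\xi)|^2d\xi\ \le3 .
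\]
We regard $p$ and $w$ as step functions on $\R^4$ that vanish outside $[0,R)^4$. Averaging over $Z$ gives
\begin{equation}\label{eq:mean}
 R^{-4}\,\E\int p=|S|/|P|+O(1/Q).
\end{equation}

\subsection{Two estimates}

\begin{lemma}\label{lem:var}
For every cube, $\E w_\Delta\le5\kappa\,\E[p_\Delta(1-p_\Delta)]+O(K^{-c})$.
\end{lemma}

\begin{proof}
Consider the measure on the dual group of $\Lambda$ whose density with respect to the Haar probability measure is $|\sum_{z\in S\cap\Delta}\chi(z)|^2$ times the covolume of $\Lambda$. It is not random, and its mass is $O(K^{-4})$. Its image under restriction to $W$ is the average over $Z$ of $(2\pi)^{-4}|\hat h_\Delta|^2d\xi$, because the two have the same Fourier coefficients. Integrating Proposition~\ref{prop:window} against it gives
\[
 \E w_\Delta\le2\kappa\,\E\Big[\frac{K^4}{(2\pi)^4}\int_{\xi\in\mathcal V,\ |\xi|>Q}|\hat h_\Delta|^2\Big]+O(K^{-c}).
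\]
Write $h_\Delta=(h_\Delta-p_\Delta\one_{Z\cap\Delta})+p_\Delta\one_{Z\cap\Delta}$. The first term has squared norm $(1+o(1))K^{-4}p_\Delta(1-p_\Delta)$. By~\eqref{eq:phi} with $\rho=Q^{-1/2}$, the part of the second term with $|\xi|>Q$ has squared norm at most $4\|\one_{Z\cap\Delta}-\phi_\rho*\one_{Z\cap\Delta}\|_2^2\lesssim K^{-3}Q^{-1/2}$. Now use $|a+b|^2\le2|a|^2+2|b|^2$.
\end{proof}

\begin{lemma}\label{lem:edge}
For every outcome of the random choices and all unions of cubes $A,B$,
\[
 \Ec(p\one_A,p\one_B)\le C_0\,\Ec(\sqrt w\,\one_A,\sqrt w\,\one_B)+O(R^8K^{-1/20}).
\]
\end{lemma}

\begin{proof}
Let $h_A=\sum_{\Delta\subset A}h_\Delta$, and $\phi=\phi_\rho$ with $\rho=1/(KQ)$. Since $\nu$ is supported on $\Sigma$,
\begin{equation}\label{eq:split}
 0=\langle\nu*h_A,h_B\rangle=\langle\nu*\phi*h_A,h_B\rangle+\int\big\langle(\nu_\theta-\nu_\theta*\phi)*h_A,h_B\big\rangle\,d\sigma_2(\theta).
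\end{equation}
On $\mathcal V$ we have $\hat\nu\hat\phi=\hat\sigma_2\one[|\xi|\le K^{1/10}]+O(K^{-1/20})$. For $|\xi|\le K^2Q$ this follows from~\eqref{eq:nu}, \eqref{eq:decay} and~\eqref{eq:phi}, and for larger $\xi$ from~\eqref{eq:phi} alone. For $|\xi|\le K^{1/10}$, the transform $\hat h_A$ differs from the Euclidean Fourier transform of $p\one_A$ by $O(R^4K^{-9/10})$, and likewise for $B$. By Parseval and~\eqref{eq:decay}, the first term on the right of~\eqref{eq:split} is $\Ec(p\one_A,p\one_B)+O(R^8K^{-1/20})$.

In the second term, $|\hat\nu_\theta(1-\hat\phi)|$ is at most $1/K$ for $|\xi|\le Q$, and at most $2(\kappa+\one[e_\xi\text{ is resonant}])$ elsewhere on $\mathcal V$. By Cauchy--Schwarz, a pair of cubes $\Delta\subset A$, $\Delta'\subset B$ contributes at most $2K^{-4}(\sqrt{w_\Delta w_{\Delta'}}+1/K)$ in modulus to the integrand. It contributes nothing unless $\Delta'$ is within $6/K$ of $\Delta+\theta$. In that case, for $x\in\Delta$ and $v$ uniform in $[-8/K,8/K]^4$, we have $\P(x+\theta+v\in\Delta')=2^{-16}$. So the modulus of the integrand is at most
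\[
 2^{17}\,\E_v\int(\sqrt w\,\one_A)(x)\,(\sqrt w\,\one_B)(x+\theta+v)\,dx+O(R^4/K).
\]
After integration in $\theta$, dropping $v$ changes this by $O(R^4K^{-1/2})$, by~\eqref{eq:decay}.
\end{proof}

\subsection{Level sets}
Put $\Phi=p+p(1-p)-80C_0w$. Since $5\kappa\cdot80C_0=1$, Lemma~\ref{lem:var} and~\eqref{eq:mean} give
\begin{equation}\label{eq:Phi}
 |S|/|P|\le R^{-4}\,\E\int\Phi+O(K^{-c}).
\end{equation}
Thus the variance term $p(1-p)$ pays for the whole error $w$. The next lemma shows that we can afford to add it.

\begin{lemma}\label{lem:round}
For every outcome of the random choices, $R^{-4}\int\Phi\le m_1+O(\eps)$.
\end{lemma}

\begin{proof}
For $m_1\le t\le1$ put
\[
 s=\frac{m_1}{1-m_1}(1-t),\qquad A_t=\{\Phi>t\},\qquad B_t=\{\Phi>s\}.
\]
Then $A_t\subset B_t$, and $1-t\le4s$ because $m_1>1/5$. Let $x\in A_t$ and $y\in B_t$. From $\Phi\le\min(1,2p)-80C_0w$ we get
\[
 p(x)>\tfrac1{10},\qquad p(y)>\tfrac s2,\qquad80C_0w(x)\le1-t\le8p(y),\qquad80C_0w(y)\le2p(y).
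\]
Hence $C_0\sqrt{w(x)w(y)}\le p(y)/20\le p(x)p(y)/2$. If $t\le1-\eps$, then also $p(x)p(y)\ge\eps/80$. For these $t$, Lemma~\ref{lem:edge} gives
\[
 \Ec(A_t,B_t)\lesssim R^9K^{-1/20}\le(\eps/\lambda)^2,
\]
provided $C_3$ is large.

View $A_t$ and $B_t$ in $\T_{R+2}\times\T_{R+2}$. This creates no new pairs differing by an element of $\Sigma$. By Corollary~\ref{cor:two}, $(1-m_1)d(A_t)+m_1d(B_t)\le m_1+O(\eps)$ for $t\le1-\eps$. As $t$ runs over $[m_1,1]$, the level $s$ runs over $[0,m_1]$. Therefore
\[
 (R+2)^{-4}\int\max(\Phi,0)=\int_{m_1}^1\Big(d(A_t)+\frac{m_1}{1-m_1}\,d(B_t)\Big)dt\le m_1+O(\eps).\qedhere
\]
\end{proof}

By~\eqref{eq:Phi} and Lemma~\ref{lem:round}, $\alpha(P)\le(m_1+O(\eps))|P|$. Rescaling $\eps$ proves Theorem~\ref{thm:eps}.

For large $n$, apply that theorem with $\eps=\exp(-2\sqrt{\log n}/(\log\log n)^{13})$. Then $\log|P|\lesssim\log n/\log\log n$, so $|P|\le\sqrt n$. Take $\lfloor n/|P|\rfloor$ disjoint translates of $P$ and add fewer than $|P|$ further points to reach $n$. This gives $f(n)\le(m_1+\eps)n+\sqrt n$. Together with Section~\ref{sec:lower}, this proves Theorem~\ref{thm:main}.

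\section*{Acknowledgements}
The identity $\lim f(n)/n=m_1$ was conjectured by D\'ucz and Varga~\cite{DV} and proved by Li and Su~\cite{LS}. The plan of separating the Euclidean frequencies of an independent set from its other characters is from~\cite{OAI,LS}. Choosing a scale by pigeonholing, in combination with the decay~\eqref{eq:decay}, goes back to Bourgain~\cite{Bourgain}.

\begin{thebibliography}{99}
\bibitem{AC} M.~O. Albertson and K.~L. Collins, \emph{Homomorphisms of $3$-chromatic graphs}, Discrete Math. 54 (1985), 127--132.
\bibitem{ACMVZ} G.~Ambrus, A.~Csisz\'arik, M.~Matolcsi, D.~Varga and P.~Zs\'amboki, \emph{The density of planar sets avoiding unit distances}, Math. Program. 207 (2024), 303--327.
\bibitem{Bourgain} J.~Bourgain, \emph{A Szemer\'edi type theorem for sets of positive density in $\R^k$}, Israel J. Math. 54 (1986), 307--316.
\bibitem{BLMV} J.~Bourgain, E.~Lindenstrauss, P.~Michel and A.~Venkatesh, \emph{Some effective results for $\times a\times b$}, Ergodic Theory Dynam. Systems 29 (2009), 1705--1722.
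\bibitem{Bukh} B.~Bukh, \emph{Measurable sets with excluded distances}, Geom. Funct. Anal. 18 (2008), 668--697.
\bibitem{CM} A.~Cohen and N.~Mani, \emph{Clustering in typical unit-distance avoiding sets}, arXiv:2407.05071.
\bibitem{CPZ} A.~Cohen, C.~Pohoata and D.~Zakharov, \emph{Lower bounds for incidences}, arXiv:2409.07658.
\bibitem{Croft} H.~T. Croft, \emph{Incidence incidents}, Eureka 30 (1967), 22--26.
\bibitem{Davies} J.~Davies, \emph{Measurable obstructions for unmeasurable colourings}, arXiv:2610.12301.
\bibitem{DV} \'A.~D\'ucz and D.~Varga, \emph{A unit-distance graph in the plane with independence ratio below $1/4$}, arXiv:2606.28157.
\bibitem{Er87} P.~Erd\H{o}s, \emph{Some combinatorial and metric problems in geometry}, Intuitive Geometry (Si\'ofok, 1985), North-Holland, 1987, 167--177.
\bibitem{Host} B.~Host, \emph{Nombres normaux, entropie, translations}, Israel J. Math. 91 (1995), 419--428.
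\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{LR} D.~G. Larman and C.~A. Rogers, \emph{The realization of distances within sets in Euclidean space}, Mathematika 19 (1972), 1--24.
\bibitem{LS} S.~Li and Y.~Su, \emph{Every $n$ points in the plane contain $(m_1+o(1))n$ points with no unit distance}, arXiv:2610.15424.
\bibitem{MRVZ} M.~Matolcsi, I.~Z. Ruzsa, D.~Varga and P.~Zs\'amboki, \emph{The fractional chromatic number of the plane is at least $4$}, arXiv:2311.10069.
\bibitem{OAI} OpenAI, \emph{The Euclidean plane is not five-colorable}, preprint, 2026, \url{https://github.com/openai/math}.
\bibitem{SST} J.~Spencer, E.~Szemer\'edi and W.~T. Trotter, \emph{Unit distances in the Euclidean plane}, Graph Theory and Combinatorics, Academic Press, 1984, 293--303.
\bibitem{Toth} \'A.~T\'oth, \emph{Answer to a question of Alon and Lubetzky about the ultimate categorical independence ratio}, arXiv:1112.6172.
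\bibitem{Zhang} H.~Zhang, \emph{Independent sets in direct products of vertex-transitive graphs}, arXiv:1007.0797.
\end{thebibliography}

\end{document}
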